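\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathtt{C}}
\newcommand{\dmin}{\mathtt{dmin}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Tr}{\mathrm{Tr}}
\allowdisplaybreaks

\begin{document}
\title{Coloring Ball Packings: One-Sided Codes, Superpolynomial Bounds, and Constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Four colors suffice to color any packing of discs so that touching discs receive different colors. Maehara, and Bagchi and Datta, asked for the corresponding number in higher dimensions. The known upper bounds are exponential in the dimension $d$, while the best lower bound, due to Chen, is $(1+o(1))d$. We show that no polynomial number of colors suffices: for every large $d$ there is a packing of congruent balls in $\R^d$ which requires $\exp(d^{1/3-o(1)})$ colors. The centers of the balls form a binary linear code. We first reduce the problem to finding codes whose weights deviate from half the length much further upwards than downwards, and which contain a large quadratic family of heavy words. We then obtain such codes from Kronecker powers of a large matrix, phrasing a standard distance bound in terms of the partial distances that Korada, \c Sa\c so\u glu and Urbanke introduced to analyze polar codes.
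\end{abstract}

\section{Introduction}
A \emph{ball packing} is a finite family of closed balls in $\R^d$ with disjoint interiors. Its \emph{contact graph} joins two balls if they touch. Let $\chi(d)$ denote the largest chromatic number of such a graph, and let $\chi_1(d)\leq\chi(d)$ denote the same quantity for packings of congruent balls. The circle packing theorem and the four color theorem together give $\chi(2)=4$. The problem of determining $\chi(d)$ was raised by Maehara \cite{Mae07} for $d=3$ and by Bagchi and Datta \cite{BaD13} for general $d$.

The smallest ball of a packing has at most as many neighbors as the kissing number of $\R^d$, so greedy coloring gives an upper bound which is exponential in $d$. Lower bounds have remained close to the size $d+2$ of the largest clique. To our knowledge the best one is that of Chen \cite{Che17}, who used strongly regular graphs to show that $\chi_1(s^3-s^2+s)\geq s^3+1$ for prime powers $s$. This left open whether $\chi(d)$ is polynomial, or even linear, in $d$. Contact graphs of very large \emph{degree} are known, both from binary codes \cite{ABV01} and, more recently, from lattices \cite{LaK26,BHLS26}, but a large degree does not force a large chromatic number.

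For congruent balls the problem is the counterpart of Borsuk's problem, with the smallest distance of a point set in place of the largest one (see \cite{Che17} and the survey \cite{Kal15}). For the largest distance, Kahn and Kalai \cite{KaK93} showed that $\exp(c\sqrt d)$ colors can be necessary. We prove a bound of the same kind for the smallest distance: for all sufficiently large $d$,
\begin{align}\label{eqn:main}
\chi(d)\geq\chi_1(d)\geq\exp\Bigl(d^{1/3}\,2^{-19\sqrt{\log_2 d}}\Bigr).
\end{align}
Hence neither quantity is bounded by a polynomial. We do not decide whether they grow exponentially.

The proof has two parts. The first one is a criterion. The polynomial method produces a distance which every sufficiently dense subset of a suitable code must contain. This distance is not the minimum distance. We show that a cubic transformation turns it into the minimum distance, provided that the weights of the code are \emph{one-sided} in a sense defined below. The transformation is modeled on the quadratic embedding of \cite{KaK93}. The density argument combines Green's proof of S\'ark\"ozy's theorem in function fields \cite{Gre17}, which rests on a lemma of Croot, Lev and Pach \cite{CLP17}, with the modular counting of Frankl and Wilson \cite{FrW81}.

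The second part is a construction of one-sided codes of almost linear dimension. Here our approach has a parallel in polar coding. Korada, \c Sa\c so\u glu and Urbanke \cite{KSU10} showed that the behavior of a Kronecker power $G^{\otimes n}$ is governed by products of the \emph{partial distances} of the $\ell\times\ell$ matrix $G$, and they improved the resulting exponent by taking $\ell$ large and letting the rows of $G$ generate nested algebraic codes. We use such a matrix over a field of size $\ell$ and keep rows of $G^{\otimes n}$ whose partial distances are very close to the length. For fixed $n$ and large $\ell$ this gives the exponent $\frac{n-2}{3(n+2)}$ in place of $\frac13$ in \eqref{eqn:main}. Letting both parameters grow gives \eqref{eqn:main}.

\section{Preliminaries}
We write $\wt(c)$ for the Hamming weight of a vector $c$ and $\dmin(\C)$ for the minimum distance of a linear code $\C$. The \emph{imbalance} of $c\in\F_2^M$ is
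\begin{align*}
b(c)\triangleq\sum_{i=1}^M(-1)^{c_i}=M-2\wt(c).
\end{align*}

\begin{definition}[Independence Ratio]
For a binary linear code $\C$ and $w>0$, let $\alpha_w(\C)$ be the largest value of $|A|/|\C|$ over all subsets $A\subseteq\C$ in which no two words are at Hamming distance exactly $w$. We set $\alpha(\C)\triangleq\alpha_{\dmin(\C)}(\C)$.
\end{definition}

The subsets $A$ in this definition need not be linear.

\begin{observation}\label{obs:packing}
If $\C$ is a nonzero binary linear code of length at most $d$, then $\chi_1(d)\geq1/\alpha(\C)$.
\end{observation}
Indeed, regard the codewords as points of $\R^d$ and center a ball of radius $\frac12\sqrt{\dmin(\C)}$ at each of them. These balls form a packing, and two of them touch exactly when their centers are at Hamming distance $\dmin(\C)$. Each color class of a proper coloring therefore has at most $\alpha(\C)|\C|$ elements.

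The \emph{degree} of a function $F:\F_2^L\to\F_2$ is the degree of the unique multilinear polynomial representing it. For $I\subseteq\{1,\dots,L\}$, the coefficient of $\prod_{i\in I}x_i$ in this polynomial is
\begin{align}\label{eqn:coefficient}
\sum_{x\in\F_2^L}F(x)\prod_{i\notin I}(1+x_i).
\end{align}
In particular, the values of a function of degree less than $L$ sum to zero.

We also need Hoeffding's inequality \cite{Hoe63}: if $X_1,\dots,X_M$ are independent random variables with values in $\{-1,1\}$ and mean $t$, then for $\epsilon>0$
\begin{align}\label{eqn:hoeffding}
\Pr\Bigl[\frac1M\sum_{i=1}^MX_i\geq t+\epsilon\Bigr]\leq e^{-M\epsilon^2/2}.
\end{align}

\section{One-Sided Codes}
Given $c\in\F_2^M$, define
\begin{align*}
c^{(2)}&\triangleq(c_i+c_j)_{1\leq i,j\leq M},\\
c^{(3)}&\triangleq(c_i+c_j+c_k)_{1\leq i,j,k\leq M}.
\end{align*}
For an integer $1\leq B\leq M$, let $T_B(c)$ be the word consisting of $2$ copies of $c^{(3)}$ followed by $3B$ copies of $c^{(2)}$. The map $T_B$ is linear over $\F_2$, and its output has length
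\begin{align*}
N=2M^3+3BM^2\leq5M^3.
\end{align*}
The purpose of $T_B$ is to make the words of imbalance $-B$ lighter than all other nonzero words.

\begin{lemma}[Cubic Transformation]\label{lem:cubic}
Let $\C$ be a binary linear code of length $M$ which contains a word of weight $w>M/2$, and let $B=2w-M$. Suppose that $b(c)<B/2$ for every nonzero $c\in\C$. Then $T_B$ is injective on $\C$, and $T_B(c)$ is a minimum weight word of $T_B(\C)$ if and only if $\wt(c)=w$. Consequently,
\begin{align*}
\alpha(T_B(\C))=\alpha_w(\C).
\end{align*}
\end{lemma}
\begin{proof}
Let $c\in\C$ be nonzero and write $b=b(c)$. Since $b(c^{(2)})=b^2$ and $b(c^{(3)})=b^3$, we have
\begin{align*}
b(T_B(c))=2b^3+3Bb^2=B^3-(b+B)^2(B-2b).
\end{align*}
Hence
\begin{align*}
\wt(T_B(c))=\frac{N-B^3}{2}+\frac{(b+B)^2(B-2b)}{2}.
\end{align*}
The first term is positive because $B\leq M$. Since $B-2b>0$, the second term is nonnegative, and it vanishes exactly when $b=-B$, i.e., when $\wt(c)=w$. The last claim follows by linearity.
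\end{proof}

To apply the lemma we need a weight $w$ for which $\alpha_w(\C)$ is small, and which lies more than twice as far above $M/2$ as any nonzero weight lies below it. The next definition supplies the candidates.

\begin{definition}[One-Sided Code]\label{def:onesided}
A binary linear code $\C$ of length $M$ and dimension $L$ is an \emph{$(M,L,K)$ one-sided code} if there exist a number $\beta>0$ and a map $\Psi:\F_2^K\to\C$ such that
\begin{itemize}
\item[(i)] $\Psi(0)=0$, and each of the $M$ coordinates of $\Psi$ has degree at most $2$;
\item[(ii)] $b(c)<\beta$ for every nonzero $c\in\C$;
\item[(iii)] $b(\Psi(u))\leq-2\beta$ for every nonzero $u\in\F_2^K$.
\end{itemize}
\end{definition}

Note that (iii) implies $\Psi(u)\neq0$ for $u\neq0$.

\section{Bounds on the Independence Ratio}
We now show that a dense subset of a one-sided code cannot avoid all the differences $\Psi(u)$. These differences may have many different weights, whereas Lemma~\ref{lem:cubic} can single out only one. We therefore prove a stronger statement, in which the weight of $\Psi(u)$ is required to be a multiple of a large power of two. The tool is the following lemma, whose short proof is recalled in the Appendix.

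\begin{lemma}[Rank of a Low-Degree Function, \cite{CLP17}]\label{lem:clp}
If $F:\F_2^L\to\F_2$ has degree at most $r$, then the $2^L\times2^L$ matrix with entries $F(x+y)$ has rank at most $2\sum_{i\leq r/2}\binom Li$ over $\F_2$.
\end{lemma}

\begin{lemma}[Unavoidable Distances]\label{lem:unavoidable}
Let $\C$ be an $(M,L,K)$ one-sided code with $K\geq4$, and let $\Delta$ be the power of two with $K/8<\Delta\leq K/4$. Let $\mathcal W$ be the set of multiples of $\Delta$ which occur as $\wt(\Psi(u))$ for some $u\neq0$. Then $\mathcal W$ is not empty, and if no two words of $A\subseteq\C$ have their distance in $\mathcal W$, then
\begin{align*}
\frac{|A|}{|\C|}\leq2\exp\Bigl(-\frac{K^2}{32L}\Bigr).
\end{align*}
\end{lemma}
\begin{proof}
Define $\theta:\F_2^K\to\F_2$ by $\theta(u)=1$ if $\Delta$ divides $\wt(\Psi(u))$, and $\theta(u)=0$ otherwise. We first bound its degree. Write $\Delta=2^a$. If an integer $w\geq0$ has binary digits $w_0,w_1,\dots$, then Lucas' theorem gives
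\begin{align*}
\sum_{j=0}^{\Delta-1}\binom wj\equiv\prod_{i=0}^{a-1}(1+w_i)\pmod2,
\end{align*}
and the right-hand side is odd exactly when $\Delta$ divides $w$. Moreover, $\binom{\wt(c)}{j}$ modulo $2$ is the $j$th elementary symmetric polynomial in the coordinates of $c$. By Definition~\ref{def:onesided} (i),
\begin{align}\label{eqn:degtheta}
\deg\theta\leq2(\Delta-1)<K/2.
\end{align}

Identify $\C$ with $\F_2^L$ by means of an information set, and let $\Psi_1,\dots,\Psi_L$ be the corresponding coordinates of $\Psi$. Define $F:\C\to\F_2$ by
\begin{align*}
F(c)\triangleq\sum_{u:\,\Psi(u)=c}\theta(u).
\end{align*}
The only preimage of $0$ is $0$, so $F(0)=\theta(0)=1$. If $c\neq0$ and $F(c)=1$, then $\wt(c)\in\mathcal W$.

By \eqref{eqn:coefficient}, the coefficient in $F$ of the monomial indexed by $I$ equals
\begin{align*}
\sum_{u\in\F_2^K}\theta(u)\prod_{i\notin I}(1+\Psi_i(u)).
\end{align*}
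If $|I|\geq L-K/4$, then the product has degree at most $K/2$ in $u$. By \eqref{eqn:degtheta} the summand has degree less than $K$, and the sum vanishes. Therefore
\begin{align}\label{eqn:degF}
\deg F<L-K/4.
\end{align}
If $\mathcal W$ were empty, then $F$ would be the indicator function of $0$, which has degree $L$. This proves the first claim.

For $A$ as in the statement, the matrix $[F(c+c')]_{c,c'\in A}$ is the identity matrix. Lemma~\ref{lem:clp} and \eqref{eqn:degF} give
\begin{align*}
|A|\leq2\sum_{i\leq L/2-K/8}\binom Li\leq2\cdot2^L\exp\Bigl(-\frac{K^2}{32L}\Bigr),
\end{align*}
where the second inequality is \eqref{eqn:hoeffding} for $L$ uniform signs and $\epsilon=K/(4L)$.
\end{proof}

Together with Lemma~\ref{lem:cubic}, this yields our criterion.

\begin{theorem}[Independence Ratio from One-Sided Codes]\label{thm:criterion}
If there is an $(M,L,K)$ one-sided code with $K\geq4$, then there is a nonzero binary linear code $\C'$ of length at most $5M^3$ with
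\begin{align*}
\alpha(\C')\leq2\exp\Bigl(-\frac{K^3}{256LM}\Bigr).
\end{align*}
\end{theorem}
\begin{proof}
Let $\C$ be the one-sided code, and take $\Delta$ and $\mathcal W$ from Lemma~\ref{lem:unavoidable}. The elements of $\mathcal W$ are positive multiples of $\Delta$ not exceeding $M$, so
\begin{align*}
1\leq|\mathcal W|\leq M/\Delta<8M/K.
\end{align*}
For each $w\in\mathcal W$, choose a set $A_w\subseteq\C$ of density $\alpha_w(\C)$ which avoids the distance $w$. Translate these sets by independent, uniformly distributed codewords. The intersection of the translates always avoids every distance in $\mathcal W$, and its expected density is $\prod_w\alpha_w(\C)$. Hence
\begin{align*}
\prod_{w\in\mathcal W}\alpha_w(\C)\leq2\exp\Bigl(-\frac{K^2}{32L}\Bigr).
\end{align*}
Fix $w\in\mathcal W$ giving the smallest factor. Then
\begin{align*}
\alpha_w(\C)\leq2\exp\Bigl(-\frac{K^2}{32L|\mathcal W|}\Bigr)\leq2\exp\Bigl(-\frac{K^3}{256LM}\Bigr).
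\end{align*}
Since $w=\wt(\Psi(u))$ for some $u\neq0$, Definition~\ref{def:onesided} (iii) gives $B=2w-M\geq2\beta>0$. By (ii), every nonzero codeword has imbalance less than $B/2$. Lemma~\ref{lem:cubic} now applies, and $\C'=T_B(\C)$ has the required properties.
\end{proof}

\section{Construction Using Kronecker Powers}
Theorem~\ref{thm:criterion} is strongest when $K$ and $L$ are close to $M$. We obtain such codes by concatenation over $\F_\ell$, where $\ell=q^2$ and $q\geq16$ is a power of $16$. The inner code has relative imbalance $-4/q$ on the nonzero fifth powers and $1/q$ on the other nonzero symbols. The heavy words will be fifth powers of polynomials. A zero symbol has relative imbalance $1$, so the asymmetry survives only if the fraction of zeros in every nonzero outer codeword is well below $1/q$. We begin with the outer code.

\subsection{The Outer Code}
\begin{definition}[Partial Distances, \cite{KSU10}]
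Let $G$ be a matrix over a finite field with linearly independent rows $g_1,\dots,g_m$. Its $i$th \emph{partial distance} $D_i(G)$ is the smallest weight of a vector in $g_i+\langle g_{i+1},\dots,g_m\rangle$.
\end{definition}

\begin{observation}\label{obs:first}
A linear combination of the rows of $G$ whose first nonzero coefficient is that of $g_i$ has weight at least $D_i(G)$.
\end{observation}

We order the rows of a Kronecker product lexicographically. The next lemma is the combinatorial form of the multiplication of partial distances along the polarization process in \cite{KSU10}; see also \cite{LeY14}.

\begin{lemma}[Partial Distances Multiply]\label{lem:multiply}
For all indices $i_1,\dots,i_n$,
\begin{align*}
D_{(i_1,\dots,i_n)}(G^{\otimes n})\geq\prod_{j=1}^nD_{i_j}(G).
\end{align*}
\end{lemma}
\begin{proof}
By induction it suffices to show that $D_{(i,j)}(G\otimes H)\geq D_i(G)D_j(H)$. The sum of row $(i,j)$ of $G\otimes H$ and a combination of later rows has the form $\sum_{i'\geq i}g_{i'}\otimes v_{i'}$, where $\wt(v_i)\geq D_j(H)$. For each position $y$ with $v_i(y)\neq0$, the corresponding slice $\sum_{i'\geq i}v_{i'}(y)g_{i'}$ has weight at least $D_i(G)$ by Observation~\ref{obs:first}. These slices are disjoint.
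\end{proof}

Let $V_k$ denote the space of polynomials in $n$ variables over $\F_\ell$ which have degree less than $k$ in each variable. For a polynomial $f$, let $\mu(f)$ be the fraction of points of $\F_\ell^n$ at which $f$ vanishes. Applying Lemma~\ref{lem:multiply} to the Reed--Solomon matrix of \cite{MoT14} gives the familiar product bound in the form that we need.

\begin{corollary}\label{cor:zeros}
If $1\leq k\leq q/(50n)$, then $\mu(f)\leq1/(10q)$ for every nonzero $f\in V_{5k}$.
\end{corollary}
\begin{proof}
Let $G$ be the $\ell\times\ell$ matrix whose $i$th row lists the values of the polynomial $x^{\ell-i}$ on $\F_\ell$. A polynomial of degree $\ell-i$ has at most $\ell-i$ roots, so $D_i(G)\geq i$. The table of values of $f$ is a nontrivial combination of rows $(i_1,\dots,i_n)$ of $G^{\otimes n}$ with $i_j>\ell-5k$ for all $j$. By Observation~\ref{obs:first} and Lemma~\ref{lem:multiply}, its weight is at least $(\ell-5k)^n$. Thus $\mu(f)\leq5kn/\ell\leq1/(10q)$.
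\end{proof}

\subsection{The Inner Code}
Let $\Tr$ denote the trace from $\F_\ell$ to $\F_2$. The inner code maps $a\in\F_\ell$ to the word $(\Tr(ay^5))_{y\in\F_\ell}$. Up to repeated coordinates and one zero coordinate, it is a semiprimitive irreducible cyclic code, and its weights are classical \cite{BaM72}. Since the signs matter here, we derive them in the Appendix.

\begin{lemma}[Imbalance of the Inner Code]\label{lem:inner}
Let $\ell=q^2$ with $q=16^j$, $j\geq1$. Then
\begin{align*}
\frac1\ell\sum_{y\in\F_\ell}(-1)^{\Tr(ay^5)}=
\begin{cases}
1, & a=0,\\
-4/q, & a\neq0\text{ a fifth power},\\
1/q, & \text{otherwise}.
\end{cases}
\end{align*}
\end{lemma}

\begin{example}[Inner Code for $\ell=256$]
For $q=16$ the inner code has $51$ words of imbalance $-64$ and $204$ words of imbalance $16$. The map $T_{64}$ changes these imbalances to $262144$ and $57344$, respectively. The fifth powers, which gave the heaviest words, now give the lightest nonzero ones.
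\end{example}

\subsection{Concatenation and Sampling}
The concatenation of the two codes is far longer than its dimension. We therefore keep only a random sample of its coordinates.

\begin{lemma}[Existence of One-Sided Codes]\label{lem:existence}
Let $\ell=q^2$ with $q=16^j$, and let $n,k\geq1$ be integers with $k\leq q/(50n)$. There is an $(M,L,K)$ one-sided code with
\begin{align*}
K=k^n\log_2\ell,\qquad L=5^nK,\qquad M=10\ell L.
\end{align*}
\end{lemma}
\begin{proof}
Over $\F_2$, the spaces $V_k$ and $V_{5k}$ have dimensions $K$ and $L$. For $f\in V_{5k}$, let $t(f)$ be the mean of $(-1)^{\Tr(f(x)y^5)}$ over $(x,y)\in\F_\ell^n\times\F_\ell$. By Corollary~\ref{cor:zeros} and Lemma~\ref{lem:inner}, every nonzero $f\in V_{5k}$ satisfies
\begin{align}\label{eqn:tall}
t(f)\leq\mu(f)+\frac1q\leq\frac{1.1}{q}.
\end{align}
If $h\in V_k$ is nonzero, then $h^5$ is a nonzero element of $V_{5k}$, and all its values are fifth powers. Hence
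\begin{align}\label{eqn:tfifth}
t(h^5)=-\frac4q+\mu(h^5)\Bigl(1+\frac4q\Bigr)\leq-\frac{3.8}{q}.
\end{align}

Choose $M$ pairs $(x_i,y_i)$ independently and uniformly from $\F_\ell^n\times\F_\ell$, and define the $\F_2$-linear map
\begin{align*}
c(f)\triangleq\bigl(\Tr(f(x_i)y_i^5)\bigr)_{i=1}^M.
\end{align*}
For fixed $f$, inequality \eqref{eqn:hoeffding} shows that the bound
\begin{align}\label{eqn:sample}
\frac{b(c(f))}{M}<t(f)+\frac{0.4}{q}
\end{align}
fails with probability at most $e^{-0.08M/\ell}=e^{-0.8L}<2^{-L}$. We can therefore fix the pairs so that \eqref{eqn:sample} holds for all $f\in V_{5k}$.

Let $\C=c(V_{5k})$ and $\beta=1.5M/q$. Identify $V_k$ with $\F_2^K$ and set $\Psi(h)=c(h^5)$. By \eqref{eqn:tall} and \eqref{eqn:sample}, $b(c(f))<\beta<M$ for every $f\neq0$. Thus $c$ is injective, $\C$ has dimension $L$, and condition (ii) of Definition~\ref{def:onesided} holds. Condition (iii) follows from \eqref{eqn:tfifth} and \eqref{eqn:sample}. For condition (i), note that the $i$th coordinate of $\Psi(h)$ is
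\begin{align*}
\Tr\bigl(h(x_i)^4\cdot h(x_i)\cdot y_i^5\bigr).
\end{align*}
Both $h(x_i)^4$ and $h(x_i)$ are $\F_2$-linear in $h$, so this is a function of degree at most $2$ which vanishes at $h=0$.
\end{proof}

For the codes of Lemma~\ref{lem:existence}, the quantity in Theorem~\ref{thm:criterion} is
\begin{align}\label{eqn:gain}
\frac{K^3}{256LM}=\frac{M}{25600\cdot125^n\,\ell^2}.
\end{align}

\begin{example}[Exponent for a Fixed Power]
Fix $n\geq3$, take $k=\lfloor q/(50n)\rfloor$, and let $q\to\infty$. Then $M=q^{n+2+o(1)}$, and \eqref{eqn:gain} equals $q^{n-2+o(1)}$. In dimension $d=5M^3$ we obtain
\begin{align*}
\ln\chi_1(d)\geq d^{\frac{n-2}{3(n+2)}-o(1)}.
\end{align*}
The third Kronecker power, with exponent $\frac1{15}$, already rules out a polynomial bound.
\end{example}

We now let $n$ grow with $\ell$.

\begin{theorem}[Chromatic Number of Ball Packings]\label{thm:main}
Let $\lambda(d)=d^{1/3}\,2^{-19\sqrt{\log_2d}}$. For every sufficiently large $d$ there is a nonzero binary linear code $\C_d$ of length $d$ with $\alpha(\C_d)\leq e^{-\lambda(d)}$. Consequently,
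\begin{align*}
\chi(d)\geq\chi_1(d)\geq e^{\lambda(d)}.
\end{align*}
\end{theorem}
\begin{proof}
For $n\geq3$, apply Lemma~\ref{lem:existence} with $q=16^n$ and $k=k_n=\lfloor16^n/(50n)\rfloor$. The resulting code has length
\begin{align*}
M_n=80n\cdot256^n(5k_n)^n.
\end{align*}
We have $k_n\geq16^n/(100n)\geq2^n$, and hence $M_n\geq2^{n^2}$. Also $k_{n+1}\leq32k_n$ and $k_{n+1}\leq16^{n+1}/200$, so
\begin{align*}
\frac{M_{n+1}}{M_n}\leq2\cdot256\cdot5k_{n+1}\cdot32^n\leq2^{9n+9}.
\end{align*}
Given a large $d$, let $n$ be the largest integer with $5M_n^3\leq d$. Then
\begin{align*}
n\leq\sqrt{\tfrac13\log_2d},\qquad M_n\geq(d/5)^{1/3}\,2^{-9n-9}.
\end{align*}
Let $\C_d$ be the code given by Theorem~\ref{thm:criterion}, padded with zeros to length $d$. Since $125^n\ell^2\leq2^{23n}$, equation \eqref{eqn:gain} gives
\begin{align*}
\ln\frac{1}{\alpha(\C_d)}\geq\frac{(d/5)^{1/3}}{25600\cdot2^{32n+9}}-\ln2.
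\end{align*}
As $32/\sqrt3<19$, the right-hand side exceeds $\lambda(d)$ for large $d$. The second claim follows from Observation~\ref{obs:packing}.
\end{proof}

\begin{remark}
The theorem bounds the density of every independent set, so the same lower bound holds for the fractional chromatic number. It also holds for packings of translates of the unit ball of the $p$-norm, for every $1\leq p<\infty$, because the $p$-norm distance between binary vectors is a strictly increasing function of their Hamming distance.
\end{remark}

In terms of codes, Theorem~\ref{thm:main} says that raising the minimum distance of $\C_d$ by a single unit costs at least $d^{1/3-o(1)}$ bits, whether one lengthens the code or passes to a subcode.

\begin{corollary}[Cost of Increasing the Distance]
Let $m=\lfloor\lambda(d)\rfloor$, with $d$ sufficiently large.
\begin{itemize}
\item[(i)] Appending $m$ bits to each word of $\C_d$, by any rule, leaves the minimum distance unchanged.
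\item[(ii)] If a generator matrix of $\C_d$ has nondecreasing partial distances, then $D_1=\dots=D_m=\dmin(\C_d)$.
\end{itemize}
\end{corollary}
\begin{proof}
For (i), some suffix is shared by a fraction at least $2^{-m}>\alpha(\C_d)$ of the words, and two of these are at distance $\dmin(\C_d)$. For (ii), every partial distance is at least $\dmin(\C_d)$. If $D_m>\dmin(\C_d)$, then by Observation~\ref{obs:first} the rows from the $m$th on generate a subcode which avoids the distance $\dmin(\C_d)$. Its density is $2^{-(m-1)}>\alpha(\C_d)$, a contradiction.
\end{proof}

\appendix
We give the proofs of the two known results used above.

\begin{proof}[Proof of Lemma~\ref{lem:clp}]
Write $x_I=\prod_{i\in I}x_i$. Each monomial in the expansion of $F(x+y)$ has degree at most $r/2$ in $x$ or degree at most $r/2$ in $y$. Grouping the monomials accordingly gives
\begin{align*}
F(x+y)=\sum_{|I|\leq r/2}x_IF_I(y)+\sum_{|I|\leq r/2}F'_I(x)y_I
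\end{align*}
for some functions $F_I$ and $F'_I$. Each term defines a matrix of rank at most one.
\end{proof}

For a multiplicative character $\eta$ of a finite field of characteristic two, let $\gamma(\eta)=\sum_{x\neq0}\eta(x)(-1)^{\Tr(x)}$ be its Gauss sum, where $\Tr$ is the trace from that field to $\F_2$.

\begin{theorem}[Davenport--Hasse, {\cite[Theorem 5.14]{LiN97}}]\label{thm:dh}
Let $\eta$ be a nontrivial multiplicative character of a finite field of characteristic two, and let $\eta'$ be its composition with the norm from an extension of degree $s$. Then $\gamma(\eta')=(-1)^{s-1}\gamma(\eta)^s$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:inner}]
Let $\eta$ be a character of order $5$ of $\F_{16}^*$. It is constant on each of the five cosets of $\F_4^*$, and its values on the four cosets other than $\F_4^*$ sum to $-1$. The sum of $(-1)^{\Tr(x)}$ over the coset $a\F_4^*$ equals $3$ if $a+a^4=0$, i.e., if $a\in\F_4^*$, and equals $-1$ otherwise. Hence $\gamma(\eta)=3+1=4$.

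The field $\F_\ell$ has degree $2j$ over $\F_{16}$. Since the norm is onto, the four characters of order $5$ of $\F_\ell^*$ are the lifts of those of $\F_{16}^*$. By Theorem~\ref{thm:dh}, each of them has Gauss sum $-4^{2j}=-q$. For $a\neq0$ we therefore have
\begin{align*}
\sum_{y\in\F_\ell}(-1)^{\Tr(ay^5)}
&=1+\sum_{x\neq0}(-1)^{\Tr(ax)}\sum_{\eta^5=1}\eta(x)\\
&=-q\sum_{\eta^5=1,\ \eta\neq1}\overline{\eta(a)},
\end{align*}
where $\eta$ now ranges over characters of $\F_\ell^*$. The last sum is $4$ if $a$ is a fifth power and $-1$ otherwise. The case $a=0$ is immediate.
\end{proof}

\end{document}
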